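\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ULM}{\mathsf{u}\ell\mathsf{Mon}}
\newcommand{\PMVM}{\mathsf{PMVM}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\df}{\coloneqq}
\newcommand{\Lj}{(\mathrm{L}{\lor})}
\newcommand{\Lm}{(\mathrm{L}{\land})}
\newcommand{\Rj}{(\mathrm{R}{\lor})}
\newcommand{\Rm}{(\mathrm{R}{\land})}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

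\title[Mundici's equivalence for lattice-ordered monoids]{Mundici's equivalence for non-commutative, non-distributive lattice-ordered monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category of all unital lattice-ordered monoids is equivalent to a variety, whose members we call \emph{pseudo MV-monoids}. The variety is defined by finitely many equations in three variables. Addition is assumed to distribute over joins and meets, but it need not be commutative, the unit need not be central, and the lattice need not be distributive. This extends both Abbadini's equivalence for commutative distributive monoids and Dvure\v{c}enskij's equivalence for groups. The proof does not use the axiom of choice. We also determine exactly which sets of the four distributive laws of addition yield a category equivalent to a variety.
\end{abstract}

\maketitle

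\section{Introduction}

A unital Abelian lattice-ordered group can be recovered from its unit interval, and the intervals that occur are the MV-algebras: this is Mundici's equivalence \cite{Mundici}. Two of its extensions are closest to our subject. Dvure\v{c}enskij \cite{Dvu} kept inverses and removed commutativity, showing that unital $\ell$-groups are equivalent to the pseudo MV-algebras of \cite{GI,Rachunek}. Abbadini \cite[Theorem~8.21]{Abb} kept commutativity and removed inverses, showing that unital commutative $\ell$-monoids \emph{with a distributive lattice} are equivalent to MV-monoidal algebras, also called MV-monoids. The latter theorem has a second proof in \cite[Chapter~4]{Thesis}, and it underlies the work on positive MV-algebras and varieties of MV-monoids in \cite{AAF,AJKV}.

Our main result, Theorem~\ref{t:main}, needs neither inverses, nor commutativity, nor distributivity of the lattice: \emph{The unit interval functor is an equivalence between unital lattice-ordered monoids and the finitely based variety of pseudo MV-monoids.}

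A typical new example consists of the order-preserving maps $\R\to\R$ at bounded distance from the identity, under composition. Monoids of order-preserving maps of a chain play the same role for distributive $\ell$-monoids as automorphism groups of chains do for $\ell$-groups (see \cite{CGMS}). On the side of the intervals, the operations $\oplus,\odot,\lor,\land,0,1$ of MV-monoids are joined by an automorphism $\tau$, which records conjugation by the unit, and by its inverse. These additional operations cannot be omitted (Example~\ref{x:tau}).

What remains of the hypotheses on addition is that it distributes over $\lor$ and $\land$, from the left and from the right. Theorem~\ref{t:laws} treats every subset of these four laws: \emph{The resulting category is equivalent to a variety if, and only if, addition is required to distribute over joins from one side and over meets from the other.} In particular, if one asks only for distributivity over joins, as is often done, then no functor whatsoever gives an equivalence with a variety, or even with a quasivariety.

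Let us outline the proof of the main result. As in \cite[Chapter~2]{CDM} and \cite{Abb}, we pass from an interval to a positive cone, and then adjoin the negative integers:
\[
A\ \subseteq\ P(A)\ \subseteq\ \Xi(A).
\]
In those works the cone consists of good sequences. This is not possible here, since a positive element need not be the sum of a good sequence (Example~\ref{x:nonmodular}). Instead, we present $P(A)$ by generators and relations, and control it through a head map and a tail map (Section~\ref{s:cones}). This device is borrowed from the theory of braid and Garside monoids; see \cite{Michel}, and \cite{DG} for general quadratic normalisation. A universal property shows that $\Xi(A)$ inherits the symmetries of the axioms (Section~\ref{s:translations}). Consequently only one distributive law has to be checked, and we reduce it to two identities between three elements of $A$ (Section~\ref{s:distr}).

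In Appendix~\ref{s:restrictions} we give simpler axioms for the case of a distributive lattice, and compare our theorem with those of Abbadini and Dvure\v{c}enskij. Appendix~\ref{s:examples} contains the two examples mentioned above.

\section{The algebras}

\subsection{Unital lattice-ordered monoids}

We use additive notation, although $+$ need not be commutative. For $n\in\N=\{0,1,\dots\}$, the symbols $n$ and $-n$ denote the sums of $n$ copies of $1$ and of $-1$, and $x-n$ means $x+(-n)$.

\begin{definition}
A \emph{weak unital $\ell$-monoid} is an algebra $\langle M;+,\lor,\land,0,1,-1\rangle$ such that:
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item $\langle M;\lor,\land\rangle$ is a lattice;
\item $\langle M;+,0\rangle$ is a monoid, and $+$ is order-preserving in each argument;
\item $-1+1=0=1+(-1)$ and $0\leq1$;
\item each $x\in M$ satisfies $-n\leq x\leq n$ for some $n\in\N$.
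\end{enumerate}
It is a \emph{unital $\ell$-monoid} if it also satisfies the four laws
\begin{align*}
\Lj\quad z+(x\lor y)&=(z+x)\lor(z+y),\\
\Lm\quad z+(x\land y)&=(z+x)\land(z+y),\\
\Rj\quad (x\lor y)+z&=(x+z)\lor(y+z),\\
\Rm\quad (x\land y)+z&=(x+z)\land(y+z).
\end{align*}
Unital $\ell$-monoids and their homomorphisms form the category $\ULM$.
\end{definition}

In a weak unital $\ell$-monoid, adding an integer on either side is an order automorphism, and so preserves $\lor$ and $\land$. We use this without mention.

\begin{notation}
Put $x^+\df x\lor0$, $x^-\df x\land0$ and $\tau x\df-1+x+1$. Thus $\tau$ is an automorphism. The \emph{head} and the \emph{tail} of $x\geq0$ are
\[
h(x)\df x\land1,\qquad t(x)\df(-1+x)^+.
\]
The map $h$ preserves $\land$, the map $t$ preserves $\lor$, and $t^k(x)=(-k+x)^+$. We call $h(t^k(x))$ the \emph{$k$-th digit} of $x$.
\end{notation}

The \emph{mirror image} $M^\op$ of $M$ is obtained by exchanging the arguments of $+$. The \emph{dual} $M^\partial$ has the reverse order and the monoid operation $x\cdot y\df x-1+y$, and it interprets $0,1,-1$ as $1,0,2$. Both constructions are involutions, on weak unital $\ell$-monoids as well as on unital $\ell$-monoids. The map $x\mapsto x+1$ is an isomorphism
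\begin{equation}\label{e:dual}
\langle M;+,\land,\lor,0,-1,1\rangle\cong M^\partial.
\end{equation}

\subsection{Pseudo MV-monoids}

Consider the signature with binary operations $\oplus,\odot,\lor,\land$, unary operations $\tau,\tau^{-1}$, and constants $0,1$. The \emph{mirror image} of a term is obtained by exchanging the arguments of each $\oplus$ and each $\odot$, and exchanging $\tau$ with $\tau^{-1}$. Its \emph{dual} is obtained by the exchanges
\[
\oplus\leftrightarrow\odot,\qquad\lor\leftrightarrow\land,\qquad0\leftrightarrow1,\qquad\tau\leftrightarrow\tau^{-1}.
\]
The same rules turn an algebra $A$ into algebras $A^\op$ and $A^\partial$.

\begin{notation}
The \emph{carry} of $x$ and $y$ is $x*y\df\tau x\odot y$. We also need twisted versions of four terms from \cite[Section~6]{Abb}:
\begin{align*}
\sigma_1(x,y,z)&\df(x\oplus\tau y)\odot((x\odot y)\oplus z),\\
\sigma_2(x,y,z)&\df(x\odot y)\oplus((x\oplus\tau y)\odot z),\\
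\sigma_3(x,y,z)&\df(x\odot(y\oplus z))\oplus(\tau y\odot z),\\
\sigma_4(x,y,z)&\df(x\oplus(\tau y\odot z))\odot(y\oplus z).
\end{align*}
Up to cancelling $\tau\tau^{-1}$, the mirror image of $\sigma_i(x,y,z)$ is $\sigma_{5-i}(z,\tau^{-1}y,x)$. Duality exchanges $\sigma_1$ with $\sigma_2$ and $\sigma_3$ with $\sigma_4$, and replaces $y$ by $\tau^{-1}y$.
\end{notation}

\begin{definition}
A \emph{pseudo MV-monoid} is an algebra $\langle A;\oplus,\odot,\lor,\land,\tau,\tau^{-1},0,1\rangle$ satisfying the following axioms, their mirror images, and the duals of all these.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\langle A;\lor,\land,0,1\rangle$ is a bounded lattice.
\item $\langle A;\oplus,0\rangle$ and $\langle A;\odot,1\rangle$ are monoids.
\item $\tau$ and $\tau^{-1}$ are mutually inverse automorphisms.
\item $\sigma_2(x,y,z)=\sigma_3(x,y,z)$.
\item $(x\lor y)\odot z=(x\odot z)\lor(y\odot z)$.
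\item $(x\lor y)\oplus z=((x\oplus z)\lor(y\oplus z))\oplus((x\lor y)*z)$.
\item $(x\odot y)\oplus z=(\sigma_3(x,y,z)\lor z)\oplus((x\odot y)*z)$.
\end{enumerate}
Pseudo MV-monoids and their homomorphisms form the category $\PMVM$.
\end{definition}

Axiom (P4) says that the two bracketings of a sum of three elements produce the same middle digit. It is equivalent to its mirror image, and its dual is equivalent to $\sigma_1=\sigma_4$. The last summands in (P6) and (P7) are correction terms. They account for the fact that, in a non-distributive lattice, $x\mapsto x\land1$ need not preserve joins.

\section{The unit interval functor}

For a weak unital $\ell$-monoid $M$, let $\Gamma(M)$ be the interval $[0,1]$ of $M$, with $\lor,\land,\tau,\tau^{-1},0,1$ inherited from $M$ and with
\[
a\oplus b\df(a+b)\land1,\qquad a\odot b\df(a-1+b)\lor0.
\]
Then $a\oplus b=h(a+b)$ and $a*b=t(a+b)$. We have $\Gamma(M^\op)=\Gamma(M)^\op$. We also have $\Gamma(M^\partial)=\Gamma(M)^\partial$, because $a\cdot2\cdot b=a+b$ and $2\cdot a\cdot0=\tau^{-1}a$.

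In order to reuse some arguments in the converse direction, we isolate two conditions, to be read for all $x\geq0$ and all $a\in\Gamma(M)$:
\begin{gather}
x=h(x)+t(x),\tag{C1}\label{C1}\\
h(a+x)=a\oplus h(x),\qquad t(a+x)=(a*h(x))+t(x).\tag{C2}\label{C2}
\end{gather}

\begin{lemma}\label{l:C}
A weak unital $\ell$-monoid satisfying $\Lj$ and $\Rm$ satisfies \eqref{C1}. A unital $\ell$-monoid satisfies \eqref{C2} as well.
\end{lemma}

\begin{proof}
The first part adapts a standard computation (cf.\ \cite[Lemma~3.3]{Abb}). For every $y$,
\[
y\leq(y+y^+)\land y^+=y^-+y^+=(y^-+y)\lor y^-\leq y.
\]
Taking $y=-1+x$ and adding $1$ on the left gives \eqref{C1}. In a unital $\ell$-monoid we have $a\oplus h(x)=(a+x)\land(a+1)\land1=h(a+x)$, and
\begin{align*}
(a*h(x))+t(x)&=(-1+a+h(x)+t(x))\lor t(x)\\
&=(-1+a+x)\lor(-1+x)\lor0=t(a+x).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:digits}
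Let $M$ and $N$ be weak unital $\ell$-monoids satisfying \eqref{C1}.
\begin{enumerate}
\item If $0\leq x\leq n$, then $x=h(x)+h(t(x))+\dots+h(t^{n-1}(x))$. In particular, $\Gamma(M)\cup\{-1\}$ generates the monoid $M$.
\item For $x,y\geq0$ we have $x\lor y=(h(x)\lor h(y))+(t(x)\lor t(y))$, and likewise for $\land$.
\item A homomorphism $M\to N$ that restricts to a bijection $\Gamma(M)\to\Gamma(N)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Iterate \eqref{C1} and note that $t^n(x)=0$.

(2) The right-hand side is above $x$ and $y$, and it is below $h(x\lor y)+t(x\lor y)=x\lor y$. For $\land$, reverse the inequalities.

(3) Surjectivity follows from (1). Suppose that $x$ and $y$ have the same image. After adding an integer, we may assume $x,y\geq0$. Corresponding digits of $x$ and $y$ have the same image, so they are equal, and $x=y$ by (1).
\end{proof}

The next lemma explains the axioms (P5)--(P7).

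\begin{lemma}\label{l:meaning}
Let $M$ be a weak unital $\ell$-monoid satisfying \eqref{C1} and \eqref{C2}, and suppose that $\odot$ is associative. Let $a,b,c$ range over $\Gamma(M)$.
\begin{enumerate}
\item $\sigma_3(a,b,c)=((a-1+b+c)\lor0)\land1$.
\item $\Gamma(M)$ satisfies \textup{(P5)} and \textup{(P6)} if, and only if, $(a\lor b)+c=(a+c)\lor(b+c)$ for all $a,b,c$.
\item $\Gamma(M)$ satisfies \textup{(P7)} if, and only if, $s^++c=(s+c)\lor c$ for all $s\in[-1,1]$ and all $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{C2},
\begin{equation}\label{e:three}
(a-1+b+c)^+=t(\tau^{-1}a+b+c)=(a\odot(b\oplus c))+(b*c).
\end{equation}
Taking heads gives (1).

Let $x,y\in[0,2]$. The tail of $x\lor y$ is $t(x)\lor t(y)\in\Gamma(M)$, and by Lemma~\ref{l:digits}(2) its head is $(h(x)\lor h(y))\oplus t(x\lor y)$. By \eqref{C1}, it follows that an element $z\geq0$ equals $x\lor y$ if, and only if,
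\begin{equation}\label{e:criterion}
t(z)=t(x)\lor t(y)\quad\text{and}\quad h(z)=(h(x)\lor h(y))\oplus t(z).
\end{equation}
For $x=a+c$, $y=b+c$ and $z=(a\lor b)+c$, these are (P5) at $(\tau a,\tau b,c)$ and (P6) at $(a,b,c)$. This proves (2).

By \eqref{C1} applied to $1+s$, the elements $s\in[-1,1]$ are exactly those of the form $a-1+b$. Take $x=(s+c)^+$, $y=c$ and $z=s^++c=(a\odot b)+c$. By \eqref{C1} we have $(b\oplus c)*(b*c)=t(b+c)=b*c$, so \eqref{e:three} gives
\[
t(x)=\tau a\odot((b\oplus c)*(b*c))=\tau a\odot\tau b\odot c=t(z).
\]
As $t(y)=0$, the first equation of \eqref{e:criterion} always holds. By (1), the second is (P7) at $(a,b,c)$.
\end{proof}

\begin{proposition}\label{p:Gamma}
If $M$ is a unital $\ell$-monoid, then $\Gamma(M)$ is a pseudo MV-monoid. For $a,b,c\in\Gamma(M)$ and $w\df a-1+b+c$, the values of the terms $\sigma_i$ at $(a,b,c)$ are
\begin{equation}\label{e:sigma}
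\sigma_2=\sigma_3=(w\lor0)\land1,\qquad\sigma_1=\sigma_4=(w\land1)\lor0.
\end{equation}
\end{proposition}

\begin{proof}
Axioms (P1) and (P3) and the unit laws are clear. By \eqref{C2} in $M$ and in $M^\op$, both $a\oplus(b\oplus c)$ and $(a\oplus b)\oplus c$ equal $(a+b+c)\land1$. Dually, $\odot$ is associative. Applying Lemma~\ref{l:meaning}(1) to $M$, $M^\op$ and their duals gives \eqref{e:sigma}, and hence (P4). The rest of that lemma gives (P5)--(P7). The mirror images and duals of the axioms follow on replacing $M$ by $M^\op$, $M^\partial$ and $(M^\op)^\partial$.
\end{proof}

Restriction of homomorphisms makes $\Gamma$ a functor $\ULM\to\PMVM$.

\section{Positive cones}\label{s:cones}

In Sections~\ref{s:cones}--\ref{s:equivalence}, $A$ is a pseudo MV-monoid. For $x,y\in A$ we write $\nu(x,y)\df(x\oplus y,x*y)$. The following lemma does not use (P6) or (P7).

\begin{lemma}\label{l:basic}
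The operations $\oplus$, $\odot$ and $*$ are order-preserving, $1$ is absorbing for $\oplus$, and $0$ is absorbing for $\odot$. Moreover,
\begin{gather}
\nu(x\oplus y,\,x*y)=\nu(x,y)=\nu(\tau^{-1}(x*y),\,x\oplus y),\label{e:idem}\\
\nu(x*(y\oplus z),\,y*z)=\nu(x*y,\,(x\oplus y)*z).\label{e:cocycle}
\end{gather}
\end{lemma}

\begin{proof}
Monotonicity follows from (P5) and its three variants. Hence $x\oplus1\geq0\oplus1=1$, and the other absorption laws are symmetric to this one.

Put $p\df x\oplus y$ and $q\df x*y$. Evaluate $\sigma_2=\sigma_3$ at $(1,x,y)$ and $(\tau x,y,1)$, and evaluate $\sigma_1=\sigma_4$ at $(0,x,y)$ and $(\tau x,y,0)$. This gives, in order,
\[
p=p\oplus q,\qquad q\oplus\tau p=\tau p,\qquad q=q\odot p,\qquad p*q=q,
\]
which is \eqref{e:idem}. The first components in \eqref{e:cocycle} agree by (P4) at $(\tau x,y,z)$. The second components are
\begin{gather*}
\tau^2x\odot((y\oplus z)*(y*z))=\tau^2x\odot(y*z),\\
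q*(p*z)=\tau(q\odot p)\odot z=\tau q\odot z,
\end{gather*}
and both equal $\tau^2x\odot\tau y\odot z$.
\end{proof}

\begin{definition}
On the monoid of finite words over $A$, let $\preceq$ be the least preorder that is compatible with concatenation and satisfies
\[
(a)\preceq(b)\ \text{ if }a\leq b,\qquad(0)\approx(\,),\qquad(a,b)\approx(a\oplus b,\,a*b),
\]
where $\approx$ means $\preceq$ in both directions. Let $P=P(A)$ be the partially ordered monoid of $\approx$-classes, written additively. We denote the class of the word $(a)$ by $a$.
\end{definition}

The neutral element $0$ is the least element of $P$, and a sum of $n$ letters is below $n$.

\begin{lemma}\label{l:HT}
There are order-preserving maps $H\colon P\to A$ and $T\colon P\to P$ such that $H(0)=0$, $T(0)=0$ and, for $a\in A$ and $x\in P$,
\[
H(a+x)=a\oplus H(x),\qquad T(a+x)=(a*H(x))+T(x).
\]
\end{lemma}

\begin{proof}
Starting from the empty word, these formulas define $H$ and $T$ recursively on words, with values in $A$ and $P$. Write $v\sqsubseteq w$ if $H(v)\leq H(w)$ and $T(v)\leq T(w)$. We must show that $v\preceq w$ implies $v\sqsubseteq w$. The preorder $\sqsubseteq$ is preserved by prefixing a letter. So it suffices to check $vu\sqsubseteq wu$ for each generating pair $v\preceq w$ and each word $u$.

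For $(a)\preceq(b)$, this is monotonicity. Prefixing the letter $0$ changes neither $H$ nor $T$. Finally, put $s\df H(u)$. Then $H((a,b)u)=(a\oplus b)\oplus s$, and
\[
T((a,b)u)=(a*(b\oplus s))+(b*s)+T(u)=(a*b)+((a\oplus b)*s)+T(u).
\]
The last equality holds by \eqref{e:cocycle}, since in $P$ a sum $c+d$ of two letters depends only on $\nu(c,d)$. Thus both values depend on $(a,b)$ only through $\nu(a,b)$. By \eqref{e:idem}, they do not change when $(a,b)$ is replaced by $(a\oplus b,a*b)$.
\end{proof}

\begin{proposition}\label{p:cone}
The following hold for all $x,y\in P$.
\begin{enumerate}
\item $x=H(x)+T(x)$ and $T(1+x)=x$. Hence $1+x\leq1+y$ implies $x\leq y$.
\item The map $A\to P$ is an order isomorphism onto $[0,1]$.
\item $P$ is a lattice, $x\land1=H(x)$ and $x\lor1=1+T(x)$.
\item $\tau$ extends to an automorphism of the ordered monoid $P$, and $x+1=1+\tau x$.
\end{enumerate}
\end{proposition}

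\begin{proof}
(1) The first equality follows by induction on the number of letters, from
\[
a+H(x)+T(x)=(a\oplus H(x))+(a*H(x))+T(x).
\]
The second follows from the first, since $1*H(x)=H(x)$.

(2) For $a\in A$ we have $H(a)=a$, so the map reflects the order. If $x\leq1$, then $T(x)\leq T(1)=0$, so $x=H(x)$.

(3) We show by induction on $n$ that any $x,y\leq n$ have a join and a meet in $P$. This is trivial for $n=0$. For $n\geq1$ we have $T(x),T(y)\leq n-1$, so we may form
\[
(H(x)\lor H(y))+(T(x)\lor T(y)).
\]
This element is above $x$ and $y$ by (1). It is below every upper bound $z=H(z)+T(z)$, since $H$ and $T$ are order-preserving. The same argument works for meets. For $y=1$ these formulas give the two stated equalities.

(4) Applied letterwise, $\tau$ and $\tau^{-1}$ preserve the generating pairs. For a letter $a$ we have $a+1=(a\oplus1)+(a*1)=1+\tau a$, and the general case follows.
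\end{proof}

\section{Adjoining the negative unit}\label{s:translations}

We represent $-n+x$ by the pair $(n,x)$. Accordingly, we make $\N\times P$ a monoid by
\[
(m,x)+(n,y)\df(m+n,\ \tau^{-n}x+y),
\]
and we declare $(m,x)\preceq(n,y)$ if $n+x\leq m+y$. This relation is transitive, because integers can be cancelled on the left by Proposition~\ref{p:cone}(1). It is also compatible with addition. Indeed, if $n+x\leq m+y$, then for all $k\in\N$ and $z\in P$ we have
\begin{align*}
k+n+\tau^{-k}x+z&\leq k+m+\tau^{-k}y+z,\\
k+n+\tau^{-m}z+x&=k+\tau^{-m-n}z+n+x\\
&\leq k+\tau^{-m-n}z+m+y=k+m+\tau^{-n}z+y.
\end{align*}
Let $\Xi(A)$ be the associated partially ordered monoid. The map $x\mapsto(0,x)$ embeds the ordered monoid $P$ in $\Xi(A)$, and we treat it as an inclusion. The class of $(1,0)$ is a two-sided inverse $-1$ of $1\in P$, and the class of $(n,x)$ is $-n+x$.

\begin{proposition}\label{p:Xi}
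$\Xi(A)$ is a weak unital $\ell$-monoid with positive cone $P$. It satisfies \eqref{C1} and \eqref{C2}, and $\Gamma(\Xi(A))=A$.
\end{proposition}

\begin{proof}
If $x\in P$ and $x\geq n\geq1$, then $x=x\lor1=1+T(x)$ and $T(x)\geq n-1$. By induction, $x\geq n$ implies $-n+x=T^n(x)\in P$. So $P$ is the positive cone.

Therefore $\Xi(A)$ is the union of the increasing chain of principal up-sets $-n+P$, each of which is order isomorphic to $P$. A principal up-set of a lattice is a sublattice. Hence $\Xi(A)$ is a lattice with $P$ as a sublattice, and (U1)--(U4) hold.

By Proposition~\ref{p:cone}(3) we have $h=H$ and $t=T$, which gives $h(a+b)=a\oplus b$ and $t(a+b)=a*b$ for $a,b\in A$. Together with parts (2) and (4) of that proposition, this shows that $\Gamma(\Xi(A))=A$ as algebras. Now \eqref{C1} and \eqref{C2} are Proposition~\ref{p:cone}(1) and Lemma~\ref{l:HT}.
\end{proof}

The construction of $\Xi(A)$ is not symmetric, but the following characterisation is. Let $N$ be a weak unital $\ell$-monoid. Call a map $f\colon A\to N$ \emph{additive} if it preserves the order, $0$, $1$ and $\tau$, and if
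\begin{equation}\label{e:additive}
f(a)+f(b)=f(a\oplus b)+f(a*b)=f(\tau^{-1}(a*b))+f(a\oplus b)
\end{equation}
for all $a,b\in A$. By \eqref{e:idem}, the inclusion $A\to\Xi(A)$ is additive.

\begin{lemma}\label{l:universal}
Every additive map $f\colon A\to N$ extends uniquely to an order-preserving monoid homomorphism $\Xi(A)\to N$.
\end{lemma}

\begin{proof}
The extension of $f$ to words respects the generating pairs. It thus induces an order-preserving monoid homomorphism $f\colon P\to N$, which commutes with $\tau$. The map $(n,x)\mapsto-n+f(x)$ preserves $\preceq$. It preserves sums because $y-n=-n+\tau^{-n}y$ in $N$. Uniqueness holds because $A$ and the inverse of $1$ generate the monoid $\Xi(A)$.
\end{proof}

\begin{lemma}\label{l:symmetry}
We have $\Xi(A^\op)\cong\Xi(A)^\op$ and $\Xi(A^\partial)\cong\Xi(A)^\partial$.
\end{lemma}

\begin{proof}
Let $f\colon A\to N$ preserve the order, $0$, $1$ and $\tau$. The carry of $b$ and $a$ in $A^\op$ is $\tau^{-1}(a*b)$. So \eqref{e:additive} for $f\colon A^\op\to N^\op$ at $(b,a)$ is \eqref{e:additive} for $f\colon A\to N$ at $(a,b)$. For $f\colon A^\partial\to N^\partial$ at $(\tau a,b)$, the condition reads
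\[
f(\tau a)\cdot f(b)=f(a*b)\cdot f(a\oplus b)=f(\tau(a\oplus b))\cdot f(a*b).
\]
Since $1+(x\cdot y)=\tau^{-1}x+y$, adding $1$ on the left turns this too into \eqref{e:additive}.

Thus both involutions preserve additive maps. They also preserve order-preserving monoid homomorphisms that send $1$ to $1$. Hence $\Xi(A)^\op$ and $\Xi(A)^\partial$ have the universal properties of $\Xi(A^\op)$ and $\Xi(A^\partial)$. This yields isomorphisms of ordered monoids fixing $A$, which necessarily preserve $\lor$, $\land$ and the constants.
\end{proof}

By Lemma~\ref{l:symmetry} and \eqref{e:dual}, a statement about $+,\lor,\land,0$ that holds in every $\Xi(A)$ remains true when the sums are reversed, and also when the order is reversed. We refer to this as \emph{symmetry}.

\section{Addition distributes over joins and meets}\label{s:distr}

All computations in this section take place in $\Xi(A)$. Lemmas~\ref{l:digits} and~\ref{l:meaning} apply to it by Proposition~\ref{p:Xi}.

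\begin{lemma}\label{l:split}
For all $y$ and all $w\leq0$, we have $y=y^++y^-$ and $y^++w\leq(y+w)^+$.
\end{lemma}

\begin{proof}
We first show that, for $x,v\geq0$ and $n\in\N$,
\begin{equation}\label{e:trunc}
x=(x\land n)+t^n(x),\qquad(v+x)\land n\leq v+(x\land n).
\end{equation}
Both are trivial for $n=0$. By Lemma~\ref{l:digits}(2), $x\land(n+1)=h(x)+(t(x)\land n)$. So the equality for $n+1$ follows from \eqref{C1} and the equality for $n$, applied to $t(x)$. If the inequality holds for $n$, then for $a\in A$ we get from \eqref{C2}
\begin{align*}
(a+x)\land(n+1)&=(a\oplus h(x))+\bigl(((a*h(x))+t(x))\land n\bigr)\\
&\leq(a\oplus h(x))+(a*h(x))+(t(x)\land n)\\
&=a+h(x)+(t(x)\land n)=a+(x\land(n+1)).
\end{align*}
Applying this to the letters of $v$ one at a time gives the inequality for $n+1$.

Now choose $n$ with $y\geq-n$. In the equality of \eqref{e:trunc}, take $x=n+y$ and add $-n$ on the left. In the inequality, take $x=y+n$ and add $-n$ on the right. We obtain $y=y^-+y^+$ and $(v+y)^-\leq v+y^-$. The statement follows by symmetry.
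\end{proof}

\begin{lemma}\label{l:withzero}
If $x\leq1$ and $c\in A$, then $x^++c=(x+c)\lor c$.
\end{lemma}

\begin{proof}
Put $s\df x\lor(-1)=(x+1)^+-1$. Then $s\in[-1,1]$ and $s^+=x^+$. Lemma~\ref{l:split}, with $y=x+1$ and $w=-1+c$, gives $s+c\leq(x+c)^+$. By Lemma~\ref{l:meaning}(3),
\[
x^++c=(s+c)\lor c\leq(x+c)^+\lor c=(x+c)\lor c.
\]
The other inequality holds by monotonicity.
\end{proof}

\begin{proposition}\label{p:distr}
$\Xi(A)$ is a unital $\ell$-monoid.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove $\Rj$. The monoid is generated by $A\cup\{-1\}$, so we need only show that
\[
(x\lor y)+c\leq z\df(x+c)\lor(y+c)\qquad\text{for all }c\in A.
\]
This assertion is unaffected if the same integer is added on the left of $x$ and $y$. We may therefore assume $x,y\in[-n,1]$ and argue by induction on $n$. The case $n=0$ is Lemma~\ref{l:meaning}(2).

Let $n\geq1$. Since $1+x^-$ and $1+y^-$ lie in $[-(n-1),1]$, the inductive hypothesis gives
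\[
p\df(x^-\lor y^-)+c=(x^-+c)\lor(y^-+c)\leq z.
\]
Moreover $p\leq c$, so $p^+\leq c$. Thus $x^+$, $y^+$ and $p^+$ belong to $A$. By Lemmas~\ref{l:meaning}(2) and~\ref{l:withzero},
\begin{align*}
(x^+\lor y^+)+p^+&=(x^++p^+)\lor(y^++p^+)\\
&=(x+p^+)\lor(y+p^+)\lor p^+\leq z^+.
\end{align*}
By Lemma~\ref{l:split} we have $x\lor y\leq(x^+\lor y^+)+(x^-\lor y^-)$. Using that lemma twice more,
\[
(x\lor y)+c\leq(x^+\lor y^+)+p=(x^+\lor y^+)+p^++p^-\leq z^++z^-=z.\qedhere
\]
\end{proof}

\section{The equivalence}\label{s:equivalence}

\begin{proposition}\label{p:adjoint}
Let $N$ be a unital $\ell$-monoid. Every homomorphism $f\colon A\to\Gamma(N)$ extends uniquely to a homomorphism $\Xi(A)\to N$.
\end{proposition}

\begin{proof}
Condition \eqref{C1} in $N$ and in $N^\op$ says that $x=h(x)+t(x)=\tau^{-1}t(x)+h(x)$ for $x\geq0$. Taking $x=f(a)+f(b)$ shows that $f$ is additive. Let $\bar f$ be its extension from Lemma~\ref{l:universal}. It remains to prove that $\bar f$ preserves $\lor$ and $\land$.

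Both algebras satisfy \eqref{C2}. By induction on the number of letters, $\bar f$ therefore commutes with $h$ and $t$ on $P$. By Lemma~\ref{l:digits}(2) and induction on $n$, it preserves joins and meets of elements of $[0,n]$. Any two elements can be moved into such an interval by adding an integer.
\end{proof}

\begin{theorem}\label{t:main}
The functor $\Gamma\colon\ULM\to\PMVM$ is an equivalence between unital $\ell$-monoids and pseudo MV-monoids, with quasi-inverse $\Xi$.
\end{theorem}

\begin{proof}
By Propositions~\ref{p:Xi}, \ref{p:distr} and~\ref{p:adjoint}, $\Xi$ extends to a left adjoint of $\Gamma$ whose unit is the isomorphism $A\to\Gamma(\Xi(A))$. The counit $\Xi(\Gamma(M))\to M$ extends the identity of $\Gamma(M)$, so it is an isomorphism by Lemma~\ref{l:digits}(3).
\end{proof}

\section{Which distributive laws are needed}

For a subset $\Lambda$ of $\{\Lj,\Lm,\Rj,\Rm\}$, let $\C_\Lambda$ be the category of weak unital $\ell$-monoids satisfying $\Lambda$, with their homomorphisms. Varieties and quasivarieties are one-sorted and finitary, but may have infinitely many operations.

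\begin{lemma}\label{l:counter}
Let $n\in\N$, and let $\Lambda$ be $\{\Lj,\Rj\}$ or $\{\Rj,\Rm\}$. Some $M\in\C_\Lambda$ has a proper subalgebra $S$ containing $[-n,n]$.
\end{lemma}

\begin{proof}
In the first case, let $M\df\{(a,b)\in\Z^2\mid a\leq b\}$, with the product order, the constants $(0,0)$, $(1,1)$, $(-1,-1)$, and
\[
(a,b)+(c,d)\df(a+c,\ \max\{a+d,\,b+c\}).
\]
This operation adds the first coordinates and takes the maximum of the differences $b-a$ and $d-c$. So it is a commutative monoid operation, and it visibly distributes over $\lor$. Take $S\df\{(a,b)\in M\mid b-a\leq2n\}$.

In the second case, order the group $G\df\Z\times\Z/2\Z$ by the positive cone
\[
\{(k,0)\mid k\geq0\}\cup\{(k,1)\mid k>n\},
\]
and take $(1,0)$ as unit. Let $M$ be the free distributive lattice on the poset $G$. We use the standard facts that $G$ is a subposet of $M$ and that its elements are both join- and meet-irreducible in $M$.

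Translation by $g\in G$ extends to an automorphism $\lambda_g$ of $M$. For $y\in M$, the order-preserving map $g\mapsto\lambda_g(y)$ extends to a lattice endomorphism $\rho_y$ of $M$. Put $x+y\df\rho_y(x)$. Checking on generators, we see that $\rho_y$ is order-preserving in $y$, that $\rho_z\lambda_g=\lambda_g\rho_z$, and then that $\rho_z\rho_y=\rho_{y+z}$. Hence $M\in\C_\Lambda$, and $G$ is a submonoid.

Let $S\df M\setminus(\Z\times\{1\})$. It is a sublattice by irreducibility. It contains $[-n,n]$, because $-n\leq(k,1)\leq n$ would require both $k>0$ and $k<0$. Finally, suppose $x+y\in G$. This element is a lattice polynomial in elements $\lambda_g(y)$, so by irreducibility it equals one of them. Thus $y\in G$, and then $x=(x+y)-y\in G$. It follows that $S$ is closed under $+$.
\end{proof}

\begin{theorem}\label{t:laws}
The following are equivalent.
\begin{enumerate}
\item $\C_\Lambda$ is equivalent to a variety, by a functor that sends each $M$ to an algebra on its unit interval.
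\item $\C_\Lambda$ is equivalent to a quasivariety.
\item $\Lambda$ contains $\{\Lj,\Rm\}$ or $\{\Lm,\Rj\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). Suppose that (3) fails. After passing to mirror images or duals, $\Lambda$ is contained in one of the two sets of Lemma~\ref{l:counter}. Let $F\in\C_\Lambda$ correspond to the free algebra on one generator. Then $\hom(F,-)$ preserves directed colimits and reflects isomorphisms. Now $F$ is the directed union of the subalgebras generated by the intervals $[-n,n]$, so its identity factors through one of them. Thus $[-n,n]$ generates $F$ for some $n$. For this $n$, take $S\subsetneq M$ as in Lemma~\ref{l:counter}. Every homomorphism $F\to M$ lands in $S$. So $\hom(F,-)$ sends the inclusion $S\to M$ to a bijection, a contradiction.

(3)$\Rightarrow$(1). Passing to mirror images if necessary, assume $\Lj,\Rm\in\Lambda$. Let $U\colon\C_\Lambda\to\mathsf{Set}$ send $M$ to its unit interval. It suffices to show that $U$ is monadic and preserves directed colimits, since the algebras for a finitary monad on $\mathsf{Set}$ form a variety. We use the crude monadicity theorem \cite[Section~3.5]{BW}: a right adjoint is monadic if it reflects isomorphisms, its domain has reflexive coequalisers, and it preserves them.

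By Lemmas~\ref{l:C} and~\ref{l:digits}(3), $U$ reflects isomorphisms. Let $\mathsf V$ be the variety defined by (U1)--(U3) and $\Lambda$. In any member of $\mathsf V$, the elements lying between two integers form a subalgebra. So the algebra presented in $\mathsf V$ by a set $X$ and the relations $0\leq x\leq1$ for $x\in X$ belongs to $\C_\Lambda$. This gives a left adjoint of $U$.

The class $\C_\Lambda$ is closed in $\mathsf V$ under quotients and directed colimits. Hence it has reflexive coequalisers and directed colimits, and the underlying set functor preserves them. The natural map $x\mapsto(x\lor0)\land1$ exhibits $U$ as a retract of that functor, so $U$ preserves them too.
\end{proof}

\section{Further research}

When $\Lambda$ satisfies condition (3) of Theorem~\ref{t:laws} and has only two or three elements, our argument produces a variety but no axioms for it. We do not know whether finitely many operations and equations suffice in these cases.

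\appendix

\section{Restrictions of the equivalence}\label{s:restrictions}

For distributive lattices the correction terms disappear, and the axioms become direct non-commutative analogues of those in \cite{Abb}.

\begin{theorem}\label{t:distributive}
An algebra $A$ is isomorphic to $\Gamma(M)$ for a unital $\ell$-monoid $M$ with distributive lattice if, and only if, it satisfies \textup{(P1)--(P3)} and the following.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item The lattice of $A$ is distributive, and $\oplus$ and $\odot$ distribute over $\lor$ and $\land$ on both sides.
\item The four terms $\sigma_i(x,y,z)$ have a common value $\sigma$.
\item $(x\odot y)\oplus z=\sigma\lor z$, \ $x\oplus(\tau y\odot z)=x\lor\sigma$,\\
$(x\oplus\tau y)\odot z=\sigma\land z$, \ $x\odot(y\oplus z)=x\land\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The list is closed under mirror images and duals, and the equations in (D3) are the four variants of the first one.

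If $M$ is distributive, then $w\mapsto(w\lor0)\land1=(w\land1)\lor0$ is a lattice homomorphism. It sends $x+y$ to $x\oplus y$ and $x-1+y$ to $x\odot y$, which gives (D1). Condition (D2) follows from \eqref{e:sigma}. For (D3), apply the homomorphism to $(x\odot y)+z=(x-1+y+z)\lor z$.

Conversely, assume the listed axioms. Then (P4), (P5) and their variants hold, so Lemma~\ref{l:basic} applies. By (D1) and (D3), both (P6) and (P7) become instances of $a\oplus b=(a\oplus b)\oplus(a*b)$, which is part of \eqref{e:idem}. So $A$ is a pseudo MV-monoid, and we must show that $\Xi(A)$ is distributive.

Write $x_k$ for the $k$-th digit of $x\in P$. By \eqref{C1} and \eqref{C2}, $x_0=x_0\oplus x_1$. We claim that $x_0*x_1=x_1$. This holds for $x=0$. If it holds for $x$, and $a\in A$, then $(a+x)_0=a\oplus x_0$ and $(a+x)_1=(a*x_0)\oplus x_1$, whence
\[
(a+x)_0*(a+x)_1=\sigma_1(\tau a,x_0,x_1)=\sigma_3(\tau a,x_0,x_1)=(a*x_0)\oplus x_1.
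\]
This proves the claim. For $x,y\in P$, (D3) now gives
\begin{align*}
x_0\oplus y_1&=x_0\oplus(y_0*y_1)=x_0\lor\sigma_4(x_0,y_0,y_1)\leq x_0\lor y_0,\\
x_0*y_1&=(\tau x_0\oplus\tau x_1)\odot y_1=\sigma_2(\tau x_0,x_1,y_1)\land y_1\geq x_1\land y_1.
\end{align*}
The same holds with $x$ and $y$ exchanged. Expanding by (D1), we obtain
\[
(x_0\lor y_0)\oplus(x_1\lor y_1)=x_0\lor y_0,\qquad(x_0\land y_0)*(x_1\land y_1)=x_1\land y_1.
\]
By Lemma~\ref{l:digits}(2) and \eqref{C2}, $h(x\lor y)=(x_0\lor y_0)\oplus h(t(x)\lor t(y))$. Induction on an integer bound for $x$ and $y$ therefore shows that $h$ preserves joins. Similarly, with $m\df t(x)\land t(y)$ we have $h(m)=x_1\land y_1$, and so
\[
t(x\land y)=((x_0\land y_0)*h(m))+t(m)=h(m)+t(m)=m.
\]
Thus $h$ and $t$ are lattice homomorphisms, and $x\mapsto(x_k)_{k\in\N}$ embeds the lattice $P$ in $A^\N$. Hence $P$ is distributive, and so is $\Xi(A)=\bigcup_n(-n+P)$.
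\end{proof}

\begin{proposition}\label{p:restrictions}
Let $M$ be a unital $\ell$-monoid, and let $A=\Gamma(M)$.
\begin{enumerate}
\item $M$ is commutative if, and only if, $\tau$ is the identity of $A$ and $\oplus$, $\odot$ are commutative.
\item $M$ is a group if, and only if, for each $a\in A$ there is $b\in A$ with $a\oplus b=1$ and $a*b=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The monoid $M$ is generated by $A\cup\{-1\}$, and $a+b=(a\oplus b)+(a*b)$ for $a,b\in A$. This gives (1). The condition in (2) says that $a+b=1$. In a group we may take $b=-a+1$. Conversely, under this condition every generator has a right inverse. Then so does every element, and $M$ is a group.
\end{proof}

\begin{remark}
If $\tau$ is the identity and $\oplus,\odot$ are commutative, the axioms of Theorem~\ref{t:distributive} define exactly the MV-monoidal algebras: by \cite[Lemmas~6.3 and~6.5]{Abb}, in these algebras the four terms $\sigma_i$ agree and $0,1$ are bounds. So \cite[Theorem~8.21]{Abb} is a special case of our results.

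In the interval of a unital $\ell$-group, $\tau$ and $\tau^{-1}$ are the squares of the two negations $a\mapsto-a+1$ and $a\mapsto1-a$. By Dvure\v{c}enskij's theorem \cite{Dvu}, the algebras in Proposition~\ref{p:restrictions}(2) are the term reducts of pseudo MV-algebras, and Theorem~\ref{t:main} restricts to his equivalence. We rely on his theorem for this identification only.
\end{remark}

\section{Two examples}\label{s:examples}

The first example shows that the non-distributive case requires new axioms and a new construction, even for commutative monoids.

\begin{example}\label{x:nonmodular}
Let $L$ be a lattice with bounds $\bot\neq\top$, and let $A$ be $L$ with a new bottom $0$ and a new top $1$. Let $\tau$ be the identity, and put $x\oplus y\df\top$ and $x\odot y\df\bot$ for $x,y\in L$. Let $0$ be neutral for $\oplus$ and absorbing for $\odot$, and let $1$ be neutral for $\odot$ and absorbing for $\oplus$.

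Axioms (P1)--(P3) are clear. For $z\in L$, the maps $x\mapsto x\oplus z$ and $x\mapsto x\odot z$ are order-preserving and constant on $L$, so they are lattice homomorphisms. Also $(x\oplus y)\oplus(x\odot y)=x\oplus y$ throughout $A$. This gives (P5) and (P6). For $x,y,z\in L$, both sides of (P4) and of (P7) equal $\top$. If one of $x,y,z$ is $0$, then $\sigma_2$ and $\sigma_3$ are the $\odot$-product of the other two. If one is $1$, they are the $\oplus$-sum of the other two. In these cases $(x\odot y)\oplus z=\sigma_3\lor z$, and (P7) follows. Finally, $A^\op=A$, and $A^\partial$ is an algebra of the same kind. So $A$ is a pseudo MV-monoid, and $\Xi(A)$ is commutative.

For $x,y,z\in L$ we have $\sigma_1=\bot\neq\top=\sigma_3$. Thus the axiom $\sigma_1=\sigma_3$ of MV-monoidal algebras fails. By \eqref{e:sigma}, the lattice $\Xi(A)$ is not even modular, although $A$ may be a four-element chain.

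Recall that a good sequence is an eventually zero sequence with $a_k\oplus a_{k+1}=a_k$ and $a_k\odot a_{k+1}=a_{k+1}$ for all $k$. Such a sequence is decreasing, and two consecutive entries in $L$ must be $\top,\bot$. So it either begins with $1$ or has at most two non-zero entries. The element $\top+\top+\top$ has digits $\top,\top,\bot,0,\dots$, and is therefore neither above $1$ nor below $2$. Hence it is not the sum of a good sequence.
\end{example}

The second example shows that $\tau$ is needed, even for cancellative monoids with distributive lattice.

\begin{example}\label{x:tau}
Let $\alpha$ be either the identity of $\N^2$ or the exchange of coordinates. Give $\N^2$ the product order, order $M_\alpha\df\Z\times\N^2$ lexicographically, and put
\[
(k,x)+(l,y)\df(k+l,\ \alpha^l(x)+y),\qquad1\df(1,0).
\]
This is a unital $\ell$-monoid whose unit interval is $\N^2$ with a top element adjoined. For $x,y\in\N^2$ we have $x\oplus y=x+y$, $x\odot y=0$ and $\tau x=\alpha(x)$. So the $\{\oplus,\odot,\lor,\land,0,1\}$-reduct of $\Gamma(M_\alpha)$ does not depend on $\alpha$, whereas $M_\alpha$ is commutative for only one of the two choices.
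\end{example}

\end{document}
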